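# Shalika germs are motivic: a short proof by dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frechette, Gordon and Robson proved that the Shalika germs of $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$ agree near the origin with motivic functions divided by motivic constants. We give a short proof. The test function is the indicator of a small ball, and one explicit difference operator extracts the germ from its orbital integrals. The argument needs no building, no induction over orbits and no matrix inversion. It also shows that the germs are motivic on the whole regular semisimple set, and that no denominator is needed.

## 1. Results and earlier work

Let $\mathcal N$ and $\mathfrak g^{\rm rss}$ be the sets of nilpotent and of regular semisimple elements of a Lie algebra $\mathfrak g$. We reprove the main theorem of [FGR].

**Theorem A.** *Let $\mathfrak g=\mathfrak{sl}_n$ or $\mathfrak{sp}_{2n}$. There are a definable set $\mathcal E$, a definable map $h:\mathcal N\to\mathcal E$, and motivic functions $\mathbf\Gamma$ on $\mathcal E\times\mathfrak g^{\rm rss}$ and $C$ on $\mathcal E$, such that the following hold for every non-archimedean local field $F$ of sufficiently large residue characteristic.*

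1. *The set $\mathcal E_F$ is finite, and the fibres of $h$ are exactly the nilpotent orbits.*
2. *For $d\in\mathcal E_F$ we have $C(d)>0$, and $C(d)^{-1}\mathbf\Gamma(d,\cdot)$ agrees near $0$ with the Shalika germ of the orbit $h^{-1}(d)$.*

As in [FGR], the language in Theorem A is the Denef–Pas language with constants $\varepsilon_1,\dots,\varepsilon_\nu$. These name units whose residues represent all classes modulo $\nu$-th powers. We take $\nu=n$ for $\mathfrak{sl}_n$ and $\nu=2$ for $\mathfrak{sp}_{2n}$.

**Earlier proofs.** The proof in [FGR] builds on work of Diwadkar and Robson. Its test functions are indicators of cosets of Moy–Prasad lattices. They come from DeBacker's parametrization of nilpotent orbits by the building [D1] and from Nevins' matching of that parametrization with partitions [N]. The germs are then found by downward induction on the orbits, clearing denominators at each step.

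The simplest and most general proof I know is that of Gordon and Hales [GH, Theorem 1], which treats all reductive groups. It avoids the matching. It uses the Barbasch–Moy theorem [BM] and the definability of Moy–Prasad lattices, and solves a linear system indexed by a complete tuple of orbits. Its conclusion is again local and has a denominator. Tsai's algorithm for computing germs [T] also uses the building and inverts a triangular matrix.

**What is new.** There is no need to solve this system. A small ball about a nilpotent element $e$ meets only one nilpotent orbit of dimension at most that of the orbit of $e$. The other germs that contribute therefore have a different degree of homogeneity, and a fixed difference operator kills them all at once. This is Lemma 2 and Proposition 3. Sections 3 and 4 together prove Theorem A. For completeness they include a direct proof that orbital integrals are motivic, which [FGR] quotes from [CGH2].

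Replacing the ball by a box gives a stronger statement, proved in Section 5.

**Theorem B.** *Let $G$ be any split semisimple group, and let $\Gamma_e$ be the canonical (homogeneous) Shalika germ of the orbit of $e$. Then $(e,X)\mapsto\Gamma_e(X)$ is motivic on all of $\mathcal N\times\mathfrak g^{\rm rss}$, in the Denef–Pas language with no added constants. In Theorem A one can take $C=1$, with equality on all of $\mathfrak g^{\rm rss}$.*

The extension away from the origin was explicitly deferred in [FGR, §6.1] and is not claimed in [GH]. We do not treat the non-split families or the germs on the group that [GH] also covers.

Distinguishing germs by their degree of homogeneity is an idea of Harish-Chandra [HC]. The geometric fact in Lemma 2 is also classical. Our contribution is to combine them into a motivic formula for each individual germ.

## 2. Conventions and standard facts

The field $F$ has ring of integers $\mathfrak o$, uniformizer $\varpi$, and a residue field with $q$ elements. Its residue characteristic exceeds a bound that we enlarge finitely many times.

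*Definable* means given by one Denef–Pas formula for all such $F$. *Motivic functions* on a definable set form the ring generated by:

- the functions $\alpha$ and $q^\alpha$, for definable $\mathbb Z$-valued $\alpha$;
- the cardinalities of definable families of subsets of powers of the residue field;
- the constants $(1-q^j)^{-1}$ for $j\ne0$.

We often use that the least integer $r\ge0$ satisfying a definable condition is a definable function of the parameters. For $k\in\mathbb Z$ put
$$U_k=\{t:\operatorname{ord}t=k,\ \overline{\rm ac}\,t=1\}=\varpi^k(1+\varpi\mathfrak o).$$
This is a definable family, and $U_k$ has volume $q^{-k-1}$.

Let $G$ be a split semisimple matrix group over $\mathbb Z$. Let $\mathfrak g$ be its Lie algebra over $F$, with Killing form $\langle\,,\rangle$. Write $\mathcal O_Y$ for the $G(F)$-orbit of $Y$, and put
$$m(Y)=\operatorname{rank}(\operatorname{ad}Y)\ \le\ \delta:=\dim\mathfrak g-\operatorname{rank}\mathfrak g .$$
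The sets $\mathcal N$ and $\mathfrak g^{\rm rss}$, the function $m$ and the relation $Z\in\mathcal O_Y$ are definable.

We give $\mathcal O_Y$ the Liouville measure $\mu_Y$ of the symplectic form
$$\omega_Z([Z,A],[Z,A'])=\langle Z,[A,A']\rangle .$$
This is the symplectic normalization of [CGH2, §4], on which [FGR] relies. Other normalizations are discussed at the end of Section 4.

We use three standard facts. The earlier proofs use all three as well.

**(I) Integration** ([CL]; [CGH1, Theorem 4.3.1]; for the language with or without constants, [CGH3, §1 and Appendix A]). If $f$ is motivic on $W\times F^a\times\mathbb Z^b$, there is a motivic function on $W$ that equals $\int f(w,\cdot)$ whenever $f(w,\cdot)$ is integrable. Here $\mathfrak o$ has volume $1$, and $\mathbb Z$ has counting measure.

**(II) Orbits** ([J], [M], [R]). The geometric orbit $\Omega$ of $Y$ is smooth and locally closed, of dimension $m(Y)$. Its boundary consists of orbits of smaller dimension. The orbit map is submersive, so $\mathcal O_Y$ is open in $\Omega(F)$. There are finitely many nilpotent orbits, both geometric and rational. For $Y\in\mathcal N\cup\mathfrak g^{\rm rss}$, the measure $\mu_Y$ is finite on compact subsets of $\mathfrak g$.

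**(III) Definition of the germs** ([S], [HC], [K, §17]; in positive characteristic see [D2, Theorem 2.1.5]). There are unique functions $\Gamma_{\mathcal O}$ on $\mathfrak g^{\rm rss}$, indexed by the nilpotent orbits, with the following two properties. For every compact open $B\subset\mathfrak g$,
$$\mu_X(B)=\sum_{\mathcal O}\Gamma_{\mathcal O}(X)\,\mu_{\mathcal O}(B)\qquad\text{for } X\in\mathfrak g^{\rm rss}\text{ near }0. \tag{1}$$
For all $t\in F^\times$ and $X\in\mathfrak g^{\rm rss}$,
$$\Gamma_{\mathcal O}(t^2X)=|t|^{\delta-\dim\mathcal O}\,\Gamma_{\mathcal O}(X). \tag{2}$$

The exponent in (2) comes from $\mu_{t^2Y}(t^2B)=|t|^{m(Y)}\mu_Y(B)$ and $t^2\mathcal O=\mathcal O$. We assume nothing about how the neighbourhood in (1) depends on $F$ or $B$. We write $\Gamma_e=\Gamma_{\mathcal O_e}$.

## 3. Extracting a germ

Fix a basis $b_1,\dots,b_N$ of the Lie algebra over $\mathbb Z$, and use the coordinates $y_i(Z)=\langle Z,b_i\rangle$. Let $\Lambda$ be the lattice on which all $y_i$ are integral, and give it volume $1$.

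### Orbital integrals

The alternating matrix $P(Z)=(\langle Z,[b_i,b_j]\rangle)_{i,j}$ has rank $m(Z)$. Hence some principal Pfaffian $\operatorname{pf}_I(Z)$ with $|I|=m(Z)$ is nonzero, where $\operatorname{pf}_\emptyset=1$. Let $I(Z)$ be the first such $I$ in a fixed ordering of the subsets of $\{1,\dots,N\}$.

The tangent vectors $v_i=[Z,b_i]$ satisfy
$$\omega_Z(v_i,v_j)=P_{ij}(Z)=dy_j(v_i).$$
For $|I|=m(Z)$, the Liouville form therefore takes the value $\operatorname{pf}_I(Z)$ on $(v_i)_{i\in I}$, while $\bigwedge_{i\in I}dy_i$ takes the value $\operatorname{pf}_I(Z)^2$. So on the part of the orbit where $\operatorname{pf}_I\neq0$, the projection $y_I=(y_i)_{i\in I}$ is étale, and
$$d\mu=q^{\operatorname{ord}\operatorname{pf}_I}\,|dy_I|. \tag{3}$$

**Lemma 1** (cf. [CGH2, Corollary 4.4]). *If $(B_w)_{w\in W}$ is a definable family of compact open subsets of $\mathfrak g$, then $\mu_Y(B_w)$ is motivic on $W\times(\mathcal N\cup\mathfrak g^{\rm rss})$.*

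*Proof.* For $u\in F^I$ put
$$S=\{Z\in\mathcal O_Y\cap B_w:\ I(Z)=I,\ y_I(Z)=u\}.$$
This set is finite, since an étale morphism of varieties has finite fibres. By (3),
$$\mu_Y(B_w)=\sum_I\int_{F^I}\ \sum_{Z\in S}q^{\operatorname{ord}\operatorname{pf}_I(Z)}\ du .$$
Let $r\ge0$ be least such that the balls $Z+\varpi^r\Lambda$, for $Z\in S$, are disjoint. The inner sum is $q^{rN}$ times the volume of
$$\bigcup_{Z\in S}\,(Z+\varpi^r\Lambda)\times\varpi^{-\operatorname{ord}\operatorname{pf}_I(Z)}\mathfrak o\ \subset\ \mathfrak g\times F .$$
Both $r$ and this set are definable in $(w,Y,u)$. Apply (I) twice. ∎

### The test function

**Lemma 2.** *For $e\in\mathcal N$, every sufficiently small neighbourhood $B$ of $e$ has the property*
$$\text{every } Z\in\mathcal N\cap B \text{ with } m(Z)\le m(e) \text{ lies in } \mathcal O_e. \tag{$*$}$$

*Proof.* Let $\Omega$ be the geometric orbit of $e$. By (II), the union of the other geometric nilpotent orbits of dimension at most $m(e)$ is Zariski closed. It does not contain $e$, so it misses a neighbourhood of $e$. Also by (II), all points of $\Omega(F)$ near $e$ lie in $\mathcal O_e$. ∎

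Let $B_e=e+\varpi^r\Lambda$, where $r\ge0$ is least such that $(*)$ holds. Since $(*)$ is a first-order condition on $(e,r)$, the balls $B_e$ form a definable family.

### The difference operator

**Proposition 3.** *Let $(B_e)_{e\in\mathcal N}$ be any definable family of compact open sets satisfying $(*)$. Then $\mu_e(B_e)\,\Gamma_e(X)$ is motivic on $\mathcal N\times\mathfrak g^{\rm rss}$.*

*Proof.* Put
$$\varphi(k)=q^{k(\delta-m(e))}\cdot q^{k+1}\int_{U_k}\mu_{t^2X}(B_e)\,dt .$$
The integrand equals $|t|^\delta\mu_X(t^{-2}B_e)$, which is locally constant in $t$, so the integral exists. The exponent $k(\delta-m(e))$ is definable because $m$ takes finitely many values. By Lemma 1 and (I), $\varphi$ is motivic in $(e,X,k)$.

Fix $F$, $e$ and $X$. For all large $k$, the expansion (1) applies to $t^2X$ for every $t\in U_k$. By (2) and $(*)$,
$$\varphi(k)=\mu_e(B_e)\Gamma_e(X)+\sum_{\dim\mathcal O>m(e)}q^{k(\dim\mathcal O-m(e))}\,\mu_{\mathcal O}(B_e)\Gamma_{\mathcal O}(X). \tag{4}$$

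Let $T$ be the shift $(T\varphi)(k)=\varphi(k+1)$, and set
$$\psi=\Bigl(\,\prod_{j=1}^{\delta}\frac{T-q^j}{1-q^j}\Bigr)\varphi .$$
Then $\psi$ is motivic in $(e,X,k)$. The operator fixes constant sequences and kills the sequences $k\mapsto q^{jk}$ for $1\le j\le\delta$. So (4) gives $\psi(k)=\mu_e(B_e)\Gamma_e(X)$ for all large $k$. Therefore
$$\mu_e(B_e)\,\Gamma_e(X)=\psi(0)+\sum_{k\ge0}\bigl(\psi(k+1)-\psi(k)\bigr).$$
For each $(F,e,X)$ the sum has finitely many nonzero terms. It is motivic by (I). ∎

## 4. Proof of Theorem A

It remains to label the orbits. We need only a finite list of matrices that meets every nilpotent orbit. Repetitions do no harm, so we never have to decide when two matrices on the list are conjugate.

We use the classical normal forms (cf. [CM]). For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ of $n$, let $J_\lambda$ be the upper triangular nilpotent Jordan matrix.

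**The case $\mathfrak{sl}_n$.** For $a\in F^\times$ put $g_a=\operatorname{diag}(a,1,\dots,1)$ and $e_\lambda(a)=g_aJ_\lambda g_a^{-1}$. Every nilpotent element is $gJ_\lambda g^{-1}$ for some $\lambda$ and some $g\in GL_n(F)$. It is therefore $SL_n(F)$-conjugate to $e_\lambda(\det g)$. Replacing $g$ by a scalar multiple shows that the orbit of $e_\lambda(a)$ depends only on $\lambda$ and on $a$ modulo $n$-th powers.

**The case $\mathfrak{sp}_{2n}$.** For $a\in F^l$ put
$$e_\lambda(a)=\begin{pmatrix}J_\lambda&A\\0&-J_\lambda^{\,t}\end{pmatrix},$$
where $A$ is diagonal, with $a_i$ in position $\lambda_1+\dots+\lambda_i$ and zeros elsewhere. Conjugating by $\operatorname{diag}(g,g^{-1})$, where $g$ is the scalar $c_i$ on the $i$-th block, multiplies $a_i$ by $c_i^2$.

Every nilpotent $e$ is conjugate to some $e_\lambda(a)$. Over a field of characteristic zero, complete $e$ to an $\mathfrak{sl}_2$-triple. The symplectic space is then an orthogonal sum $\bigoplus_j V_j\otimes M_j$, where $V_j$ is irreducible of dimension $j$. The form on $M_j$ is alternating for odd $j$ and symmetric for even $j$. Splitting each $M_j$ orthogonally into symplectic planes or into lines leaves two kinds of summand.

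- A sum $V_j\oplus V_j$ of two $e$-stable Lagrangians. A Jordan basis of the first and the dual basis of the second give a block $e_{(j)}(0)$.
- A single $V_{2r}$. Take a Jordan chain $x_1,\dots,x_r$ of weights $2r-1,\dots,3,1$, and the dual vectors $x'_1,\dots,x'_r$ of opposite weights. Then $ex'_i=-x'_{i+1}$ for $i<r$, and $ex'_r=ax_r$ for some $a$. This gives a block $e_{(r)}(a)$.

For fixed $n$ the assertion is a first-order sentence about fields. By compactness it also holds in all sufficiently large characteristics.

**Proof of (1).** By Hensel's lemma, every element of $F^\times$ is a $\nu$-th power times some $\varpi^i\varepsilon_j$ with $0\le i<\nu$. Likewise, every $t\in U_1$ is a $\nu$-th power times $\varpi$.

In the normal forms, substitute for the parameters the values $t^i\varepsilon_j$, and also $0$ in the symplectic case, in all possible ways. This gives a finite list, independent of $F$, of continuous definable maps
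$$e_1,\dots,e_L:U_1\to\mathcal N .$$
The orbit of $e_d(t)$ does not depend on $t$, and every nilpotent orbit occurs.

Let $h(Y)$ be the least $d$ such that $Y$ is conjugate to $e_d(t)$ for some $t\in U_1$. Let $\mathcal E=h(\mathcal N)\subset\{1,\dots,L\}$. Both are definable, and for $d\in\mathcal E$ the fibre $h^{-1}(d)$ is the orbit of $e_d(t)$.

**Proof of (2).** With the balls $B_e$ of Section 3, put
$$C(d)=\int_{U_1}\mu_{e_d(t)}(B_{e_d(t)})\,dt,\qquad
\mathbf\Gamma(d,X)=\int_{U_1}\mu_{e_d(t)}(B_{e_d(t)})\,\Gamma_{e_d(t)}(X)\,dt .$$
The measure $\mu_{e_d(t)}$ and the germ $\Gamma_{e_d(t)}$ do not depend on $t$. The first integrand is positive. It is bounded because all the balls lie in the compact set $e_d(U_1)+\Lambda$. Hence $0<C(d)<\infty$ and
$$\mathbf\Gamma(d,X)=C(d)\,\Gamma_{h^{-1}(d)}(X)\qquad\text{for all }X\in\mathfrak g^{\rm rss}.$$
Both functions are motivic, by Lemma 1, Proposition 3 and (I). ∎

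**Other normalizations.** Rescaling the nilpotent measures does not change the product $\mu_e(B_e)\Gamma_e(X)$. So Theorem A holds for every normalization in which nilpotent orbital integrals of definable families are motivic. The function $\mathbf\Gamma$ and the formula for $C$ stay the same.

Rescaling the regular semisimple measures by a motivic function of $X$ multiplies $\mathbf\Gamma$ by that function. For example, the quotient of the self-dual Haar measures on $G(F)$ and on the centralizer of $X$ is $|D(X)|^{-1/2}\mu_X$, where $D$ is the Weyl discriminant. The factor $|D|^{-1/2}$ is motivic in the convention of [FGR], which allows $q^{\alpha/2}$. In particular, our $\Gamma_e$ is the germ usually called *normalized*.

## 5. Removing the denominator

*Proof of Theorem B.* By Proposition 3, it suffices to choose the family $B_e$ so that $\mu_e(B_e)$ is a definable power of $q$. Let $I=I(e)$. For $0\le r\le s$ consider the box
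$$B(r,s)=\{Z\in e+\varpi^r\Lambda:\ y_I(Z-e)\in\varpi^s\mathfrak o^I\}.$$
Call $(r,s)$ *good* if all of the following hold:

- $B(r,s)$ satisfies $(*)$;
- $\operatorname{ord}\operatorname{pf}_I$ is constant on $B(r,s)$;
- $y_I$ maps $\mathcal O_e\cap B(r,s)$ bijectively onto $y_I(e)+\varpi^s\mathfrak o^I$.

Good pairs exist. By Lemma 2, continuity and the inverse function theorem, for large $r$ the first two conditions hold on $e+\varpi^r\Lambda$, and $y_I$ is injective and open on $\mathcal O_e\cap(e+\varpi^r\Lambda)$. The image then contains $y_I(e)+\varpi^s\mathfrak o^I$ for all large $s$.

Goodness is a first-order condition. Taking the lexicographically least good pair gives a definable family of boxes $B_e$. By (3),
$$\mu_e(B_e)=q^{\operatorname{ord}\operatorname{pf}_I(e)-s\,m(e)} .$$
The inverse of this function is motivic, so $\Gamma_e(X)$ is motivic. No added constants were used here or in Section 3. In Theorem A we may now take
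$$C=1,\qquad \mathbf\Gamma(d,X)=q^2\int_{U_1}\Gamma_{e_d(t)}(X)\,dt .\qquad ∎$$

Since Theorem B is global, the uniform bound that motivates [FGR] follows without a rescaling argument.

**Corollary.** *Let $(K_l)_{l\in\mathbb Z}$ be a definable family of compact subsets of $\mathfrak g$. There are integers $a,b$ such that, in sufficiently large residue characteristic,*
$$|\Gamma_e(X)|\le q^{a+b|l|}\qquad(e\in\mathcal N,\ X\in K_l\cap\mathfrak g^{\rm rss}).$$

*Proof.* We use [ST, Appendix B, Theorems B.6 and B.7]. For a motivic function $H$ on $W\times\mathbb Z$, they give integers $a,b$ with two properties in large residue characteristic. First, if each $H_F(\cdot,l)$ is bounded, then $|H_F(w,l)|\le q^{a+b|l|}$ for all $(w,l)$. Second, whether this inequality holds depends only on the residue field of $F$.

Apply this to $H=1_{K_l}(X)\,\Gamma_e(X)$. In characteristic zero, normalized germs are bounded on compact sets, by Harish-Chandra's theorem [K, Theorem 17.9]. Every finite field is the residue field of a local field of characteristic zero, so the bound holds in positive characteristic too. ∎

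## References

[BM] D. Barbasch and A. Moy, *Local character expansions*, Ann. Sci. École Norm. Sup. 30 (1997).

[CGH1] R. Cluckers, J. Gordon and I. Halupczok, *Integrability of oscillatory functions on local fields: transfer principles*, Duke Math. J. 163 (2014).

[CGH2] R. Cluckers, J. Gordon and I. Halupczok, *Local integrability results in harmonic analysis on reductive groups in large positive characteristic*, Ann. Sci. École Norm. Sup. 47 (2014); arXiv:1111.7057.

[CGH3] R. Cluckers, J. Gordon and I. Halupczok, *Uniform analysis on local fields and applications to orbital integrals*, Trans. Amer. Math. Soc. Ser. B 5 (2018); arXiv:1703.03381.

[CL] R. Cluckers and F. Loeser, *Constructible motivic functions and motivic integration*, Invent. Math. 173 (2008).

[CM] D. Collingwood and W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[D1] S. DeBacker, *Parametrizing nilpotent orbits via Bruhat–Tits theory*, Ann. of Math. 156 (2002).

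[D2] S. DeBacker, *Homogeneity results for invariant distributions of a reductive $p$-adic group*, Ann. Sci. École Norm. Sup. 35 (2002).

[FGR] S. Frechette, J. Gordon and L. Robson, *Shalika germs for $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$ are motivic*, arXiv:1412.3891.

[GH] J. Gordon and T. Hales, *Endoscopic transfer of orbital integrals in large residual characteristic*, Amer. J. Math. 138 (2016); arXiv:1502.07368.

[HC] Harish-Chandra, *Admissible Invariant Distributions on Reductive $p$-adic Groups*, notes by S. DeBacker and P. Sally, Amer. Math. Soc., 1999.

[J] J. C. Jantzen, *Nilpotent orbits in representation theory*, in Lie Theory, Progr. Math. 228, Birkhäuser, 2004.

[K] R. Kottwitz, *Harmonic analysis on reductive $p$-adic groups and Lie algebras*, Clay Math. Proc. 4 (2005).

[M] G. McNinch, *Nilpotent orbits over ground fields of good characteristic*, Math. Ann. 329 (2004).

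[N] M. Nevins, *On nilpotent orbits of $SL_n$ and $Sp_{2n}$ over a local non-Archimedean field*, Algebr. Represent. Theory 14 (2011).

[R] R. Ranga Rao, *Orbital integrals in reductive groups*, Ann. of Math. 96 (1972).

[S] J. Shalika, *A theorem on semi-simple $\mathfrak p$-adic groups*, Ann. of Math. 95 (1972).

[ST] S. W. Shin and N. Templier, *Sato–Tate theorem for families and low-lying zeros of automorphic $L$-functions*, Invent. Math. 203 (2016); arXiv:1208.1945. Appendix B is by R. Cluckers, J. Gordon and I. Halupczok; we use its preprint numbering.

[T] C.-C. Tsai, *Inductive structure of Shalika germs and affine Springer fibers*, arXiv:1512.00445.
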